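\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\cO{\mathcal O}
\newcommand\cN{\mathcal N}
\newcommand\cG{\mathcal G}
\newcommand\outcome[1]{\langle #1\rangle}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\up{\mathsf{up}}
\newcommand\down{\mathsf{down}}
\DeclareMathOperator\Ord{Ord}
\DeclareMathOperator\Obs{Obs}
\DeclareMathOperator\Step{Step}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\wt{wt}

\title{Quantitative tests see either steps or pomsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine how much of the causal structure of a $\pi$-calculus process
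  can be observed by running it against a test and counting the executions up
  to permutation of independent steps.
  Tests may use an arbitrary family of shared objects, and we prove that only
  two equivalences arise.
  If commutations in the objects are deterministic and all objects satisfy the
  same half of the cube property, the fully abstract model consists of
  weighted step sequences with ready sets.
  In every other case, tests observe the causal order exactly, and the fully
  abstract model consists of weighted pomsets with ready sets.
  Mutexes and registers fall in the first case, semaphores of capacity two in
  the second.
  The result covers free name passing, mixed choice and convergent recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

Partial order semantics describes an execution of a concurrent system as a
pomset, that is, a set of labelled events ordered by causality~\cite{pratt}.
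The usual objection is that this order cannot be observed: an environment that
interacts with the system only takes part in a sequence of communications.
Known ways of recovering causal information give the observer some additional
access to the system, by refining its actions, by instrumenting its code, or by
watching it from many viewpoints at once.
One would like to know whether causality is visible to an ordinary test, placed
in parallel with an unmodified process.

Beffara~\cite{bef09} proposed to keep ordinary tests and to count their runs,
two executions being the same run when they differ by permutations of
independent steps.
He showed that every finite term of the $\pi$I-calculus is then a linear
combination of partially ordered traces, and he raised the question whether
these traces form a basis, which would mean that counting observes causality
exactly.
His later work on order algebras~\cite{bef11} shows that they do not.
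The linear relation found there can be written with plain CCS terms: the
processes
\begin{equation}\label{eq-example}
  P_0 = \tau.(a.b \mid c) + \tau.a.c.b
  \qquad
  Q_0 = \tau.a.(b \mid c) + \tau.(\nu s)(a.\bar s \mid c.s.b)
\end{equation}
have the same number of runs against every test, although they have no
complete pomset in common.

We show that this limit comes from the synchronization primitives available to
the test.
A test that has private counting semaphores can have five runs with $P_0$ and
four with $Q_0$.
The reason is that two semaphores can be arranged into a small device with two
modes of execution, which can be deformed into each other only by passing
through a schedule where a given event $e'$ happens before another event~$e$.
If $e$ causes $e'$ in the process, there is no such schedule and the number of
runs doubles.
The device never prevents the process from doing anything, so a test can attach
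one to as many pairs of events as it likes, and their effects multiply.
It follows that \emph{weighted pomset semantics is fully abstract for
quantitative testing with semaphores}.

This leads to the same question for every other primitive.
We describe a primitive as a shared object, that is, an arbitrary transition
system in which some squares are declared to commute, and we obtain a complete
classification.
\begin{itemize}
\item If commutations are deterministic and all the objects satisfy the same
  half of the cube property, then tests observe exactly the weighted step
  sequences of a process, with their ready sets.
\item Otherwise, tests observe exactly its weighted pomsets, with their ready
  sets.
\end{itemize}
There is nothing in between, and the criterion involves only three operations
at a time.

\paragraph{Outline.}

Section~\ref{sec-operational} defines shared objects, the calculus and its
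runs.
Section~\ref{sec-testing} defines testing and the two denotational semantics,
and states the classification as theorem~\ref{thm-main}.

Section~\ref{sec-networks} is the combinatorial core.
It studies networks, which are finite sets of operations subject to precedence
constraints, and determines which functions of a partial order can be obtained
by counting their runs.

Section~\ref{sec-abstraction} transfers this result to processes.
It also shows that the traces of~\cite{bef09} form a basis precisely in the
second case of the classification.
Section~\ref{sec-classic} applies the criterion to usual primitives.

\paragraph{Future and related works.}

Quantitative testing, outcomes in a semiring and the implementation of partial
orders by signals are due to Beffara~\cite{bef09}.
The closest earlier result is in~\cite{bef11}, which gives a fully abstract
model of the finite $\pi$I-calculus and shows that weak orders form a basis of
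order algebras over suitable rings.
Equation~\eqref{eq-split} and the content of proposition~\ref{prop-step} come
from there.
Our contribution is the observability of the whole causal order and the
classification of the primitives that achieve it.

Among other observational accounts of causality, Vogler~\cite{vogler} shows
that failures with action refinement lead to interval orders.
Plotkin and Pratt~\cite{pp} obtain pomsets using unbounded teams of observers
and variable events.
Boreale and Sangiorgi~\cite{bs} reduce causal bisimilarity to ordinary
bisimilarity by an encoding that makes processes communicate their causes.

Our objects are asynchronous graphs in the style of Melli\`es and
Mimram~\cite{mm}, with no axiom imposed.
On semaphores, homotopy is the swapping equivalence of Best and
Devillers~\cite{bd}.
Goubault and Mimram~\cite{gm} prove the cube property for programs with mutexes
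and survey its history, while Ziemia\'nski~\cite{zie} shows that semaphore
programs have arbitrarily complex execution spaces.
Graphs with only one half of the property are studied by Baldan, Corradini and
Gadducci~\cite{bcg}, and lemma~\ref{lem-geodesic} is a cancellation argument of
the kind used by Stark~\cite{stark} and Dehornoy~\cite{deh}.
The form of the criterion, with two dual good classes that cannot be mixed,
recalls the min-closed and max-closed temporal constraints of Bodirsky and
K\'ara~\cite{bk} and the topological version of Schaefer's theorem by Schnider
and Weber~\cite{sw}.

Two questions are left open.
We only treat convergent processes, since divergence calls for a notion of
infinite sum of outcomes.
Also, objects are used by tests and not by the processes under test.
A fully abstract model for processes that themselves contain semaphores remains
to be found.

\section{Operational semantics with shared objects}
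\label{sec-operational}

Outcomes are taken in a semiring $\K$ contained in a non-zero commutative
$\Q$-algebra, where all computations take place.
The main example is $\K=\mathbb N$.

\begin{definition}
  An \emph{object} is a directed graph of states and transitions, with an
  initial state from which all states are reachable.
  Each transition is labelled by an \emph{operation}, and there are finitely
  many transitions with a given source and label.
  The object comes with a symmetric relation $\diamond$ on paths of length
  two, whose pairs are called \emph{tiles}.
  If $tu\diamond u't'$, then the two paths have the same source and target,
  $t'$ has the label of $t$ and $u'$ has the label of $u$.
\end{definition}

A path may be related to itself, which means that two calls to the same
operation commute.
For instance, the \emph{semaphore} of capacity $n$ has states $0,\dots,n$,
initial state $0$, and operations $\up$ and $\down$ that add and subtract one.
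Its tiles are all the pairs of paths that the definition allows.

\begin{definition}\label{def-tame}
  On paths of length three, let $\diamond_1$ replace the first two transitions
  along a tile, and let $\diamond_2$ replace the last two.
  Consider the following conditions on an object, where juxtaposition is
  composition of relations:
  \begin{itemize}
  \item[(D)] each path of length two is related by $\diamond$ to at most one
    path,
  \item[(C1)] ${\diamond_1}{\diamond_2}{\diamond_1}\subseteq
    {\diamond_2}{\diamond_1}{\diamond_2}$,
  \item[(C2)] ${\diamond_2}{\diamond_1}{\diamond_2}\subseteq
    {\diamond_1}{\diamond_2}{\diamond_1}$.
  \end{itemize}
  A family $\cO$ of objects is \emph{tame} if all its members satisfy (D) and
  (C1), or all its members satisfy (D) and (C2).
  Otherwise it is \emph{wild}.
\end{definition}

The conjunction of (C1) and (C2) is the cube property.
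The empty family is tame.

\begin{definition}
  Given a countably infinite set of \emph{public} names, prefixes and terms
  are generated by the grammar
  \[
  \begin{array}{rcll}
    \pi &::=& \tau \;,\; u(x) \;,\; \bar u\langle v\rangle
      & \text{silent prefix, input, output} \\
    && o.\omega & \text{operation $\omega$ on the instance $o$} \\[.5ex]
    P,Q &::=& k & \text{outcome, with $k\in\K$} \\
    && \sum_{i\in I}\pi_i.P_i & \text{choice, with $I$ finite} \\
    && P\mid Q \;,\; P\parallel Q
      & \text{composition with and without interaction} \\
    && (\nu x)P \;,\; (\nu o:O)P
      & \text{new name, new instance of the object $O$} \\
    && [u=v]P,Q & \text{conditional} \\
    && Z\langle\tilde u\rangle & \text{recursive call}
  \end{array}
  \]
  In the definition of an identifier $Z$, all free names are parameters, calls
  occur only under prefixes, and no object is used.
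  A \emph{process} is a term that uses no object.
  An \emph{$\cO$-test} is a term without recursive calls in which all instances
  are bound and are instances of members of $\cO$.
\end{definition}

The operator $\parallel$ is included for comparison with~\cite{bef09}.
The tests built for theorem~\ref{thm-main} do not use it, so the theorem also
holds without it.

To execute a term, we unfold it into a possibly infinite tree.
Each node $(\nu x)$ gets its own \emph{private} name, distinct from all public
names, and each node $(\nu o:O)$ gets its own copy of $O$, in its initial
state.
To \emph{activate} a subtree is to go down through compositions, binders, calls
and the appropriate branch of each conditional, until choices and outcomes are
reached.
These are finitely many, and they become active.
Execution starts by activating the root.

\begin{definition}
  To \emph{fire} a prefix of an active choice is to discard this choice and to
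  activate the continuation of the prefix.
  An \emph{internal step} does one of the following:
  \begin{itemize}
  \item it fires a prefix $\tau$,
  \item it fires a prefix $o.\omega$ and makes $o$ follow a transition
    labelled $\omega$,
  \item it fires prefixes $\bar u\langle v\rangle$ and $u(x)$ of two choices
    whose nearest common ancestor is a node $\mid$, substituting $v$ for $x$.
  \end{itemize}
  The \emph{event} of a step is the set of occurrences of prefixes that it
  fires.
  An event $e$ \emph{causes} $e'$ if some prefix of $e'$ lies in the
  continuation of a prefix of~$e$.
  A \emph{path} is a finite sequence of internal steps from the initial state.
  Its \emph{weight} is the product of all the outcomes that have been
  activated.
\end{definition}

\begin{definition}
  A \emph{move} exchanges two consecutive steps of a path, the first of which
  does not cause the second.
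  If they are operations on the same instance, their transitions $tu$ must be
  replaced by some $u't'$ with $tu\diamond u't'$.
  Otherwise transitions are unchanged.
  \emph{Homotopy} is the equivalence generated by moves, and the \emph{runs}
  of a term are the classes of its maximal paths.
\end{definition}

In a path, a choice is activated by the event that fires the prefix just above
it, if there is one.
It is discarded by at most one event, and the values of its variables are
determined by its iterated causes.
Hence the events of a path can be rescheduled in any order compatible with
causation, provided each instance is given a sequence of transitions with the
right labels.
The weight and the final active choices stay the same.
Moves also preserve the final states of instances, so they preserve maximality.
We use these facts freely.

\section{Quantitative testing and traces}
\label{sec-testing}

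\begin{definition}
  An \emph{open path} of a process may contain \emph{visible steps} besides
  internal ones.
  A visible step fires a single input or output prefix.
  Its channel is called its \emph{subject} and the transmitted name is its
  \emph{payload}, which is recorded in its event.
  The subject, and the payload of an input, may be any name that is public or
  is the payload of an earlier visible output.
  A process is \emph{convergent} if no open path can be continued by
  infinitely many consecutive internal steps.
\end{definition}

From now on all processes are convergent.
A test can take part in finitely many steps, so by K\"onig's lemma the
composition of a process and a test has finitely many paths.

\begin{definition}
  The \emph{outcome} $\outcome{P\mid R}$ is the sum of the weights of the runs
  of $P\mid R$.
  We write $P\simeq_\cO Q$ if $\outcome{P\mid R}=\outcome{Q\mid R}$ for every
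  $\cO$-test~$R$.
\end{definition}

We now define the two semantics.
A private name may be sent several times, so when the environment uses it we
record from which output it was learnt, as one does with pointers in game
semantics.

\begin{definition}
  A \emph{shape} $S$ consists of
  \begin{itemize}
  \item a finite set $E$ of events, each with a polarity (input or output), a
    subject and a payload,
  \item for each private subject, and each private payload of an input, a
    \emph{pointer} to an output event that has this name as its payload,
  \item a finite \emph{ready set} $N$ of pairs of a polarity and a name, this
    name being public or the payload of an output event.
  \end{itemize}
  Let $\Ord(E)$ be the set of strict partial orders on $E$.
  A \emph{trace} is a pair $(S,r)$ with $r\in\Ord(E)$ such that $j<_re$
  whenever $e$ has a pointer to $j$.
  Isomorphisms of shapes and traces are the bijections of events that preserve
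  all the data, up to a bijective renaming of private names.
\end{definition}

\begin{definition}
  An \emph{execution} $\xi$ of a process is an open path after which no
  internal step is possible, with a choice of pointers, each to an earlier
  visible output.
  Executions with the same events and pointers are identified.
  The shape $S_\xi$ consists of the visible events and their pointers.
  Its ready set lists the polarities and subjects of the visible steps that
  are possible in the final state.
  The order $r_\xi$ is the restriction to visible events of the order
  generated by causation and pointers.
\end{definition}

A \emph{weak order} is an order given by a sequence of disjoint non-empty
blocks, where $x<y$ when the block of $x$ comes before that of $y$.
In other words it is a step sequence, each block being a set of simultaneous
events.

\begin{definition}
  The \emph{pomset semantics} and the \emph{step semantics} of a process $P$
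  are the following formal sums of isomorphism classes of traces, where $\xi$
  ranges over executions of $P$ and $W$ over weak orders:
  \[
    \sem P = \sum_\xi \wt(\xi)\,(S_\xi,r_\xi),
    \qquad
    \sem P_{\mathrm{step}}
      = \sum_\xi\ \sum_{W\supseteq r_\xi} \wt(\xi)\,(S_\xi,W).
  \]
\end{definition}

By K\"onig's lemma again, finitely many executions have a given shape up to
isomorphism, so every coefficient is a finite sum.

\begin{theorem}\label{thm-main}
  Let $\cO$ be any family of objects and let $P,Q$ be convergent processes.
  \begin{itemize}
  \item If $\cO$ is tame, then $P\simeq_\cO Q$ if and only if
    $\sem P_{\mathrm{step}}=\sem Q_{\mathrm{step}}$.
  \item If $\cO$ is wild, then $P\simeq_\cO Q$ if and only if
    $\sem P=\sem Q$.
  \end{itemize}
\end{theorem}

The proof takes the next two sections.

\section{Networks}
\label{sec-networks}

Once the events of a path are fixed, what remains is a scheduling problem in
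which names play no role.

\begin{definition}
  A \emph{network} $\cN$ over $\cO$ consists of a finite set of nodes, a
  binary relation on nodes (the \emph{constraints}), finitely many instances
  of members of $\cO$, and for some of the nodes an instance and an operation.
  The other nodes are \emph{plain}.

  A \emph{schedule} is a linear order on the nodes that contains the
  constraints, together with a path from the initial state of each instance,
  labelled by the operations of its nodes in that order.
  A \emph{move} turns a schedule into another one by exchanging two
  consecutive nodes, using a tile if they belong to the same instance.
  The \emph{runs} of $\cN$ are the connected components of the resulting
  graph, and $\sharp\cN$ is their number.
\end{definition}

We write $xy$ for the constraint that $x$ precedes $y$, and $+$ for the union
of relations.
The network $\cN[t]$ is $\cN$ with the additional constraints $t$.
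Its graph of schedules is an induced subgraph of that of $\cN$.
A function $f$ on $\Ord(E)$ is extended to all relations $t$ on $E$: the value
$f(t)$ is $0$ if $t$ has a cycle, and it is the value of $f$ on the transitive
closure of $t$ otherwise.

\begin{definition}
  Let $E$ be a finite set.
  The space $\Obs_\cO(E)\subseteq\Q^{\Ord(E)}$ is spanned by the functions
  $r\mapsto\sharp\cN[r]$, where $\cN$ is a network over $\cO$ whose plain nodes
  include $E$.
  For a run $C$ of such a network, $f_C(r)$ is the number of runs of $\cN[r]$
  that are contained in $C$.
\end{definition}

Since $\cN[r+t]=\cN[t][r]$, if $f$ is in $\Obs_\cO(E)$ then so is
$r\mapsto f(r+t)$, for any relation $t$ on $E$.

\subsection{Basic properties}

\begin{lemma}\label{lem-hiding}
  Let $\cN$ be a network whose constraints form a strict partial order.
  Deleting a set of plain nodes induces a bijection on runs.
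\end{lemma}
\begin{proof}
  It is enough to delete one node $h$.
  This maps moves to moves or identities.
  By transitivity, in a schedule of the smaller network all predecessors of
  $h$ come before all its successors.
  The places where $h$ can be inserted thus form a non-empty interval, and the
  resulting schedules are connected by moves.
  Consider a move of the smaller network that exchanges $u$ and $v$.
  If the only place for $h$ were between them, we would have $u<h<v$, which
  forbids the move.
  So $h$ can be inserted elsewhere, and the move lifts.
\end{proof}

In particular we recover the fact that the linear extensions of a finite order
are connected by exchanges of consecutive elements.

\begin{definition}
  The space $\Step(E)$ consists of the functions $f:\Ord(E)\to\Q$ such that
  \begin{equation}\label{eq-split}
    f(r)+f(r+xz+zy)=f(r+xz)+f(r+zy)
  \end{equation}
  whenever $x<_ry$ and $z$ is incomparable with both $x$ and $y$.
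  For a weak order $W$ we set $\chi_W(r)=[r\subseteq W]$, where brackets denote
  the truth value $0$ or $1$.
\end{definition}

\begin{proposition}\label{prop-step}
  The functions $\chi_W$ form a basis of $\Step(E)$, and
  $\Step(E)\subseteq\Obs_\cO(E)$ for every family $\cO$.
\end{proposition}
\begin{proof}
  In a weak order, $x<y$ implies $x<z$ or $z<y$, so $\chi_W$
  satisfies~\eqref{eq-split}.
  The matrix $\chi_W(W')$, indexed by weak orders, is unitriangular for
  inclusion, so the $\chi_W$ are independent.
  An order that is not weak contains a triple $x,y,z$ as in the definition,
  and \eqref{eq-split} expresses the value of $f$ on it by values on strictly
  larger orders.
  Hence $f\in\Step(E)$ is determined by its values on weak orders, and the
  $\chi_W$ form a basis.

  Let $g_W(r)=[r+W\text{ is acyclic}]$.
  This is $\sharp\cN[r]$ for the network with plain nodes $E$ and constraints
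  $W$.
  Writing $k(W')$ for the number of blocks of a weak order $W'$, we claim that
  \[
    \chi_W=\sum_{W'\supseteq W}(-1)^{|E|-k(W')}\,g_{W'} .
  \]
  If $r+W$ has a cycle, both sides vanish at $r$.
  Otherwise, a weak order $W'\supseteq W$ with $g_{W'}(r)=1$ amounts to the
  choice, for each block $B$ of $W$, of a chain
  $\emptyset=I_0\subsetneq\dots\subsetneq I_k=B$ of down-sets of $r|_B$.
  The sum of $(-1)^k$ over these chains is the M\"obius function
  $\mu(\emptyset,B)$ of the lattice of down-sets, which is $(-1)^{|B|}$ if $B$
  is an antichain of $r$ and $0$ otherwise
  \cite[proposition~3.8.5 and example~3.9.6]{stanley}.
  So the right-hand side is $1$ if all blocks of $W$ are antichains of $r$,
  and $0$ otherwise.
  As $r+W$ is acyclic, this is $\chi_W(r)$.
\end{proof}

\subsection{Tame families}

One half of the cube property is enough to remove all detours from homotopies.

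\begin{lemma}\label{lem-geodesic}
  Let $\cN$ be a network over a tame family and let $t$ be a relation on its
  nodes.
  Two schedules of $\cN[t]$ that are connected in $\cN$ are connected in
  $\cN[t]$.
\end{lemma}
\begin{proof}
  In this proof instances may start in any state, and we use neither
  reachability nor finite branching.
  Connected schedules have the same final states, and reversing time exchanges
  (C1) and (C2), so we may assume (D) and (C1).

  Write $p\to_iq$ for a move of $\cN$ at positions $i,i+1$.
  This relation is symmetric, and it is a partial function by (D).
  Moves at $i$ and $j$ commute when $|i-j|\ge2$, because tiles preserve
  endpoints.
  Moreover
  \begin{equation}\label{eq-braid}
    p\to_i\to_{i+1}\to_iq
    \quad\text{implies}\quad
    p\to_{i+1}\to_i\to_{i+1}q .
  \end{equation}
  Indeed the three nodes involved are pairwise exchanged, so no constraint
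  relates two of them.
  If they all belong to one instance, \eqref{eq-braid} is (C1).
  Otherwise at most one of the three exchanges uses a tile, and the same tile
  serves on the other route.

  For a node $b$, let $p^b$ be the schedule obtained from $p$ by exchanging $b$
  with its left neighbour until it comes first, if these moves exist.
  We claim that if $p\to_iq$ and $p^b$ exists, then $q^b$ exists and is either
  equal to $p^b$ or related to it by a move at a position at least $2$.
  Let $k$ be the position of $b$ in $p$, so that $p^b$ is reached by moves at
  $k-1,\dots,1$.
  \begin{itemize}
  \item If $k=i+1$, then $q$ is the first stage from $p$ to $p^b$.
    If $k=i$, then $p$ is the first stage from $q$.
    In both cases $q^b=p^b$.
  \item If $k<i$, all these moves commute with the one at $i$, so
    $p^b\to_iq^b$, and $i\ge2$.
  \item If $k>i+1$, the moves at $k-1,\dots,i+2$ commute with the one at $i$
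    and lead from $p,q$ to some $p_1,q_1$.
    We have $q_1\to_ip_1\to_{i+1}\to_ip_2$ for some $p_2$, so
    \eqref{eq-braid} gives $q_1\to_{i+1}\to_iq_2\to_{i+1}p_2$.
    The remaining moves at $i-1,\dots,1$ commute with the one at $i+1$, hence
    $p^b\to_{i+1}q^b$.
  \end{itemize}

  We now prove the lemma by induction on the number of nodes.
  Let $p,q$ be schedules of $\cN[t]$ connected in $\cN$, and let $b$ be the
  first node of $q$.
  Then $q^b=q$, so by the claim $p^b$ exists and is connected to $q$ by moves
  that leave the first step fixed.
  No constraint of $t$ puts a node before $b$, so the moves from $p$ to $p^b$
  stay in $\cN[t]$.
  We conclude by removing the common first step of $p^b$ and $q$ and applying
  the induction hypothesis.
\end{proof}

\begin{proposition}\label{prop-tame}
  If $\cO$ is tame, then every function $f_C$ is in $\Step(E)$, and
  $\Obs_\cO(E)=\Step(E)$.
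\end{proposition}
\begin{proof}
  Let $C_r$ be the set of schedules in $C$ that extend $r$.
  By lemma~\ref{lem-geodesic} it is empty or connected, so
  $f_C(r)=[C_r\ne\emptyset]$.
  Take $x,y,z$ as in~\eqref{eq-split}.
  Then $C_r$ is the union of $C_{r+xz}$ and $C_{r+zy}$, whose intersection is
  $C_{r+xz+zy}$.
  A schedule that lies only in the first set has $x<y<z$, one that lies only
  in the second has $z<x<y$, and no single move relates two such schedules.
  As $C_r$ is connected, the two sets meet whenever both are non-empty.
  This proves~\eqref{eq-split} for $f_C$.
  Since $\sharp\cN[r]=\sum_Cf_C(r)$, we get $\Obs_\cO(E)\subseteq\Step(E)$, and
  proposition~\ref{prop-step} gives the converse.
\end{proof}

\subsection{Wild families}

We show that lemma~\ref{lem-geodesic} fails for every wild family, and then that
any single failure of it makes all partial orders observable.

\begin{definition}
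  A \emph{probe} is a network $\cG$ with two nodes $x,z$ such that some run of
  $\cG$ contains at least two runs of $\cG[xz]$.
\end{definition}

\begin{proposition}\label{prop-probe}
  There is a probe over every wild family.
\end{proposition}
\begin{proof}
  Given a path in an object, we form a network with one instance as follows.
  A chain of nodes carries the operations of a fixed path from the initial
  state to the source of the given path.
  After this chain come mutually unconstrained nodes, one for each transition
  of the given path.
  Moves never affect the chain.
  We only consider schedules in which it follows the fixed path, and we omit
  it from the notation.

  Suppose that (D) fails, so that some path $tu$ is related to two different
  paths.
  Call $z$ and $x$ the nodes for $t$ and $u$.
  We get two schedules with order $xz$ that are adjacent to the same schedule
  with order $zx$.
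  They are isolated in $\cG[xz]$, so this is a probe.

  Now suppose that all objects satisfy (D).
  Then (C1) fails for some path in some object, and so does (C2).
  In the network of a path of length three, each schedule has at most one move
  at position $1$ and one at position $2$.
  Each run is therefore a line or a cycle along which the two kinds of moves
  alternate.
  The failure of (C1) gives a run $C_1$ that contains successive moves $1,2,1$
  and is not a hexagon.
  The failure of (C2) gives a run $C_2$, in another such network, that
  contains successive moves $2,1,2$ and is not a hexagon.

  Assume that one of them has at least four edges.
  It then contains successive moves $1,2,1,2$, through schedules whose orders
  can be written
  \[
    xzy,\quad zxy,\quad zyx,\quad yzx,\quad yxz .
  \]
  The first and last are schedules of $\cG[xz]$.
  In $\cG[xz]$, the only schedule with order $yxz$ that can be reached from
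  the first one is obtained by moves $2,1$, through the order $xyz$.
  If it were the last one, the run would be a hexagon.
  So this network is a probe.

  In the remaining case, $C_1$ and $C_2$ are lines with three edges.
  We can name the nodes so that their orders are
  \[
    C_1:\quad u'zv',\ \ zu'v',\ \ zv'u',\ \ v'zu'
    \qquad\qquad
    C_2:\quad uxv,\ \ uvx,\ \ vux,\ \ vxu .
  \]
  Let $\cG$ be the disjoint union of the two networks, with the two initial
  chains placed one after the other before the six nodes, and with the
  constraints $u'u$ and $v'v$.
  Consider the schedules that restrict to $C_1$ and $C_2$, a set closed under
  moves.
  In these, $x$ follows $u$ or $v$, and $z$ precedes $u'$ or $v'$.
  If $x$ precedes $z$, the constraints leave exactly two possibilities:
  \[
    u'\,u\,x\,z\,v'\,v
    \qquad\text{and}\qquad
    v'\,v\,x\,z\,u'\,u .
  \]
  These two schedules are isolated in $\cG[xz]$.
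  In $\cG$, moving $z$ to the front and then $x$ to the end turns them into
  $z\,u'u\,v'v\,x$ and $z\,v'v\,u'u\,x$.
  These are connected by the following moves on the four middle nodes:
  \[
    u'uv'v,\quad u'v'uv,\quad v'u'uv,\quad v'u'vu,\quad v'vu'u .
  \]
  The second and third moves are the middle edges of $C_1$ and $C_2$, and the
  others exchange nodes of different instances.
  Hence $\cG$ is a probe.
\end{proof}

Fix a probe $(\cG,x,z)$.
For a run $\gamma$ of $\cG$, let $n_\gamma$ be the number of runs of $\cG[xz]$
that it contains.
Let $m$ be the number of runs with $n_\gamma>0$, let $d$ be the number of runs
with $n_\gamma=0$, and let $\delta=\sum_\gamma n_\gamma-m$.
By the definition of a probe, $\delta>0$.

\begin{definition}
  Let $A$ be a set of ordered pairs of distinct elements of $E$.
  The network $\cG_A$ consists of the plain nodes $E$ and, for each
  $(a,b)\in A$, a separate copy of $\cG$ whose node $x$ must precede $a$ and
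  whose node $z$ must follow $b$.
  For $r\in\Ord(E)$ we set
  \[
    h_A(r)=\prod_{(a,b)\in A}\bigl(m+\delta\,[a<_rb]\bigr).
  \]
\end{definition}

The next proposition says that the copies measure their pairs independently,
up to correction terms due to the runs with $n_\gamma=0$.
We write $J^{\mathrm{op}}$ for the converse of a relation $J$.

\begin{proposition}\label{prop-product}
  For all $r\in\Ord(E)$,
  \[
    \sharp\cG_A[r]
    =\sum_{J\subseteq A}d^{|J|}\,h_{A\setminus J}(r+J^{\mathrm{op}}).
  \]
\end{proposition}
\begin{proof}
  Call \emph{configuration} a tuple $(\sigma,(p_{ab})_{(a,b)\in A})$, where
  $\sigma$ is a linear extension of $r$ and each $p_{ab}$ is a schedule of
  $\cG$, such that $x$ precedes $z$ in $p_{ab}$ whenever $a$ precedes $b$ in
  $\sigma$.
  Two configurations are adjacent if they differ by one move in one
  coordinate.
  We first show that the runs of $\cG_A[r]$ are in bijection with the
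  components of this graph.

  A schedule of $\cG_A[r]$ restricts to a configuration, and a move gives
  equal or adjacent configurations.
  The schedules over a given configuration are the linear extensions of one
  relation, so they are connected by exchanges of nodes from different
  coordinates, and such exchanges are moves.
  It remains to lift vertices and edges.
  Take two equal or adjacent configurations.
  We build a schedule over the first one by inserting each $p_{ab}$ into
  $\sigma$ as one or two contiguous blocks.
  \begin{itemize}
  \item If $x$ precedes $z$ in this coordinate of both configurations, cut
    $p_{ab}$ somewhere between $x$ and $z$.
    Put the first block before all of $E$ and the second after all of $E$.
  \item Otherwise $b$ precedes $a$ in both configurations, since they differ
    in at most one coordinate.
    Put the whole of $p_{ab}$ in a gap of $\sigma$ between $b$ and $a$.
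  \end{itemize}
  All constraints are satisfied.
  If the configurations differ by an exchange, it is not that of $x$ and $z$
  in a copy of the first kind, nor that of $b$ and $a$ for a copy of the second
  kind.
  So all cuts and gaps can be chosen so as not to separate the two exchanged
  nodes, and the exchange is then a move of $\cG_A[r]$.
  This proves the bijection.

  We now count components.
  The run $\gamma_{ab}$ of $\cG$ that contains $p_{ab}$ is constant on each
  component.
  Fix these runs and let $J$ be the set of pairs with $n_{\gamma_{ab}}=0$.
  Then $\sigma$ must extend $r+J^{\mathrm{op}}$, so there is no configuration
  if this relation has a cycle.
  Otherwise let $r'$ be its transitive closure, and call $(a,b)\in A$
  \emph{forced} if $a<_{r'}b$.
  Forced pairs are not in $J$.
  For a forced pair, the run of $\cG[xz]$ that contains $p_{ab}$ is also
  constant on each component.
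  We claim that each choice of these runs gives exactly one component.

  Fix a representative schedule in every run of $\cG$ and of $\cG[xz]$.
  Let $\beta$ choose a run $\beta_{ab}\subseteq\gamma_{ab}$ of $\cG[xz]$ for
  every pair in $A\setminus J$, forced or not.
  Let $p^\beta$ be the tuple of representatives of the $\beta_{ab}$, completed
  by those of the $\gamma_{ab}$ for pairs in $J$.
  Then $(\sigma,p^\beta)$ is a configuration for every linear extension
  $\sigma$ of $r'$, so all these lie in one component $K_\beta$.
  Every configuration with the given $\gamma_{ab}$ lies in some $K_\beta$.
  Indeed, keeping $\sigma$ fixed, we can move $p_{ab}$ freely within its run of
  $\cG[xz]$ if $a$ precedes $b$, and freely within $\gamma_{ab}$ otherwise.
  Finally, suppose that $\beta$ and $\beta'$ differ at a single pair $(a,b)$
  that is not forced.
  Some linear extension of $r'$ puts $b$ before $a$, and there $p_{ab}$ moves
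  freely within $\gamma_{ab}$, so $K_\beta=K_{\beta'}$.
  This proves the claim.

  The number of components for given $\gamma_{ab}$ is thus the product of the
  $n_{\gamma_{ab}}$ over forced pairs.
  Summing over the choices with a given $J$, a pair in $J$ contributes a
  factor $d$, a forced pair contributes $\sum_\gamma n_\gamma=m+\delta$, and
  any other pair contributes $m$.
\end{proof}

\begin{proposition}\label{prop-wild}
  If $\cO$ is wild, then $\Obs_\cO(E)=\Q^{\Ord(E)}$.
\end{proposition}
\begin{proof}
  Take a probe, by proposition~\ref{prop-probe}.
  In proposition~\ref{prop-product}, the term for $J=\emptyset$ is $h_A(r)$.
  Since $\Obs_\cO(E)$ is closed under adding constraints, induction on $|A|$
  shows that every $h_A$ is in $\Obs_\cO(E)$.
  Expanding the product gives
  \[
    h_A(r)=\sum_{B\subseteq A}m^{|A\setminus B|}\,\delta^{|B|}\,[B\subseteq r].
  \]
  As $\delta\ne0$, a second induction shows that every function
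  $r\mapsto[A\subseteq r]$ is in $\Obs_\cO(E)$.
  When $A$ ranges over $\Ord(E)$, these functions form a unitriangular matrix
  for inclusion, so they span $\Q^{\Ord(E)}$.
\end{proof}

For $|E|=n$, the dimension of $\Obs_\cO(E)$ is therefore either the number of
weak orders, which is $2^{\Theta(n\log n)}$, or the number of all partial
orders, which is $2^{\Theta(n^2)}$.

\section{Full abstraction}
\label{sec-abstraction}

It is convenient to present the semantics of a process on fixed sets of events.

\begin{definition}
  Let $S$ be a shape with events $E$.
  For $r\in\Ord(E)$, let $P_S(r)$ be the total weight of the pairs made of an
  execution $\xi$ of $P$ and an isomorphism from $S_\xi$ to $S$ that maps
  $r_\xi$ to $r$.
  For $f\in\Q^{\Ord(E)}$ we set $P_S\cdot f=\sum_rP_S(r)f(r)$.
  Two processes $P$ and $Q$ \emph{agree at $S$} if $P_S\cdot f=Q_S\cdot f$ for
  all $f\in\Obs_\cO(E)$.
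\end{definition}

For a trace $(S,r)$, the value $P_S(r)$ is $|\Aut(S,r)|$ times the coefficient
of this trace in $\sem P$.
Likewise $P_S\cdot\chi_W$ is $|\Aut(S,W)|$ times the coefficient of $(S,W)$ in
$\sem P_{\mathrm{step}}$.
Both values vanish on orders that do not respect the pointers.
By propositions \ref{prop-step}, \ref{prop-tame} and~\ref{prop-wild}, the two
cases of theorem~\ref{thm-main} thus reduce to a single statement:
$P\simeq_\cO Q$ if and only if $P$ and $Q$ agree at every shape.

\subsection{Decomposition of outcomes}

When comparing two processes, we may assume that a test contains no binder
$(\nu x)$.
Indeed, replacing its private names by distinct fresh public names changes
neither outcome.
All private names in $P\mid R$ then belong to $P$.

When the test receives a private name from the process, we \emph{mark} that
occurrence of the name with the event at which it is received.
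Marks are carried along by substitutions inside the test, and they are ignored
when names are compared.
A maximal path of $P\mid R$ restricts to an execution of $P$, whose visible
steps are the communications with $R$ and whose pointers are the marks found in
the corresponding prefixes of $R$.
This execution is invariant under moves, and we call its shape the shape of the
run.
Let $\outcome{P\mid R}_S$ be the total weight of the runs whose shape is
isomorphic to $S$.

\begin{proposition}\label{prop-sound}
  If $P$ and $Q$ agree at $S$, then
  $\outcome{P\mid R}_S=\outcome{Q\mid R}_S$ for every $\cO$-test $R$ without
  name restrictions.
\end{proposition}
\begin{proof}
  Let $E$ and $N$ be the events and the ready set of $S$.
  A \emph{reply} is a sequence of steps of $R$ made of internal steps and of
  exactly one step for each $e\in E$, such that
  \begin{itemize}
  \item the step for $e$ fires a single prefix with the subject of $e$ and the
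    opposite polarity, and sends or receives the payload of $e$,
  \item a private name that this step uses as a subject, or sends, is marked
    with the corresponding pointer of $e$,
  \item in the final state, no internal step is possible and no prefix of an
    active choice is complementary to an element of $N$.
  \end{itemize}
  There are finitely many replies, and these conditions are preserved by
  moves.
  A homotopy class $C$ of replies is a run of a network $\cN_C$, whose nodes
  are the events of the reply and whose constraints are causation.
  The elements of $E$ are plain nodes of it.

  A maximal path of $P\mid R$, with an isomorphism $\varphi$ from its shape to
  $S$, restricts to an execution $\xi$ of $P$ and to a reply, whose class $C$
  is invariant under moves.
  Conversely, fix $\xi$, an isomorphism $\varphi:S_\xi\to S$ and a class $C$,
  and let $r=\varphi(r_\xi)$.
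  Extend $\cN_C$ with the internal events of $\xi$, as plain nodes, and with
  the causation of $\xi$, identifying visible events through $\varphi$.
  The constraints for pointers already follow from those of $\cN_C$, because
  marks travel along causation.
  The maximal paths that give $(\xi,\varphi,C)$ are exactly the schedules of
  this network whose restriction lies in $C$.
  Such a schedule is indeed maximal: neither side has an internal step left,
  and the condition on $N$ excludes a communication.
  The moves are also the same.

  A chain of constraints through internal events of $\xi$ can only leave and
  rejoin $\cN_C$ at nodes of $E$.
  So, if the constraints are acyclic, taking their transitive closure and
  deleting these events gives the closure of $\cN_C[r]$.
  By lemma~\ref{lem-hiding}, the number of runs that give $(\xi,\varphi,C)$ is
  $f_C(r)$.
  If the constraints have a cycle, both numbers are $0$.
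  Summing over all triples, we get
  \[
    |\Aut S|\;\outcome{P\mid R}_S=\sum_C\wt(C)\,(P_S\cdot f_C).
  \]
  The classes $C$ do not depend on $P$, and each $f_C$ is in $\Obs_\cO(E)$ by
  proposition \ref{prop-tame} or~\ref{prop-wild}.
\end{proof}

\subsection{Networks as tests}

For a shape $S$ with ready set $N$ and a subset $N'\subseteq N$, we write
$S[N']$ for the same shape with ready set $N'$.

\begin{proposition}\label{prop-define}
  Let $F$ be a finite set of public names, $S$ a shape with events $E$ and
  ready set $N$, and $\cN$ a network over $\cO$ whose plain nodes include $E$.
  There is an $\cO$-test $R$ without name restrictions such that, for every
  process $P$ with free names in $F$, the total weight of the runs of
  $P\mid R$ whose shape has at least $|E|$ events is
  \[
    \sum_{N'\subseteq N}\ \sum_{r\in\Ord(E)}P_{S[N']}(r)\;\sharp\cN[r].
  \]
\end{proposition}
\begin{proof}
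  Only orders that respect the pointers of $S$ contribute to the sum, so we
  may add to $\cN$ the constraint $je$ for each pointer from $e$ to $j$.
  If the constraints now have a cycle, take $R=0$.
  Otherwise let $\prec$ be their transitive closure, extended with a new
  greatest element $\top$.
  Let $U$ consist of $F$ and the public names of $S$.
  Choose distinct public names $w$ and $g_{uv}$, for $u\prec v$, outside $U$.

  Each node $v$ gets a prefix $\alpha_v$.
  For $v\in E$, let $s$ and $t$ denote the subject and payload of $v$ when
  they are public, and the variable $x_j$ when they have a pointer to $j$.
  We set $\alpha_v=s(x_v)$ if $v$ is an output of $S$, and
  $\alpha_v=\bar s\langle t\rangle$ if it is an input.
  For $v\notin E$, the prefix $\alpha_v$ is the operation of $v$ on its
  instance, or $\tau$ if $v$ is plain.
  Let $y_v$ be $x_v$ if $v$ is an output of $S$, and the dummy value $w$
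  otherwise.
  Define
  \begin{align*}
    R_v &= \{g_{uv}(x_u)\}_{u\prec v}\,.\,\alpha_v\,.
      \textstyle\prod_{v\prec v'}\bar g_{vv'}\langle y_v\rangle.1 \\
    R_\top &= \{g_{u\top}(x_u)\}_{u\prec\top}\,.\,
      \mathit{Check}\bigl(w(x).1\mid\mathit{Refuse}\bigr) \\
    R &= (\nu\tilde o:\tilde O)\bigl(\textstyle\prod_{v\prec\top}R_v\mid R_\top
      \mid w(x).0\mid\bar w\langle w\rangle.1\bigr)
  \end{align*}
  where braces denote a sequence of prefixes in any fixed order, products are
  compositions by $\mid$, and $\tilde o$ lists the instances of $\cN$.

  The context $\mathit{Check}$ is a nest of conditionals on the variables
  $x_e$, for the outputs $e$ of $S$.
  It verifies that $x_e$ is the payload of $e$ if that is public, that
  $x_e\notin U$ if it is private, and that $x_e=x_{e'}$ exactly when $e$ and
  $e'$ have the same payload.
  It continues with its argument if all this holds and with $0$ otherwise.
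  The choice $\mathit{Refuse}$ has one summand $\pi.0$ for each pair
  $(\varepsilon,u)\notin N$ such that $u$ is in $U$ or is a private name of
  $S$.
  Here $\pi$ is a prefix of polarity opposite to $\varepsilon$ on $u$, a
  private name being written as $x_e$ for an output $e$ with that payload.

  We may ignore the runs in which $R$ activates an outcome $0$.
  In the others, the names exchanged by the prefixes $\alpha_e$ are in $U$ or
  private, so neither $P$ nor these prefixes ever act on $w$ or on a $g_{uv}$.
  By maximality the output on $w$ is consumed, and it must be by $w(x).1$.
  Hence all the $\alpha_v$ are fired, the checks succeed, and
  $\mathit{Refuse}$ is activated but not fired.
  The test thus communicates with $P$ only through the $\alpha_e$ for
  $e\in E$.
  If two of these communicate with each other, the shape of the run has fewer
  than $|E|$ events.
  Otherwise they index the visible events of $P$ by $E$.
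  By the checks and the choice of variables, this indexing preserves subjects,
  payloads and pointers.
  By maximality against $\mathit{Refuse}$, it is an isomorphism onto $S[N']$
  for some $N'\subseteq N$.

  Conversely, fix an execution $\xi$ of $P$ and an isomorphism from $S_\xi$ to
  some $S[N']$, mapping $r_\xi$ to $r$.
  The maximal paths that yield these data all have weight $\wt(\xi)$.
  They are exactly the schedules of one network, whose nodes are those of
  $\cN$, the internal events of $\xi$, and the communications on $w$ and on the
  $g_{uv}$.
  The nodes outside $\cN$ are plain, and the constraints induced on the nodes
  of $\cN$ are generated by $\prec$ and $r$.
  By lemma~\ref{lem-hiding} there are $\sharp\cN[r]$ runs, both numbers being
  $0$ if the constraints have a cycle.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
  If $P$ and $Q$ agree at every shape, summing proposition~\ref{prop-sound}
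  over isomorphism classes of shapes gives $P\simeq_\cO Q$.

  Conversely, assume $P\simeq_\cO Q$, and let $F$ contain the free names of
  both.
  We show that they agree at each shape $S$, by lexicographic induction on
  $(|E|,|N|)$.
  Let $\cN$ be a network whose plain nodes include $E$, let
  $f(r)=\sharp\cN[r]$, and let $R$ be given by proposition~\ref{prop-define}.
  By the induction hypothesis and proposition~\ref{prop-sound}, shapes with
  fewer than $|E|$ events contribute equally to $\outcome{P\mid R}$ and
  $\outcome{Q\mid R}$.
  Subtracting their contribution, we get
  \[
    \sum_{N'\subseteq N}P_{S[N']}\cdot f=\sum_{N'\subseteq N}Q_{S[N']}\cdot f .
  \]
  The terms with $N'\ne N$ are equal by the induction hypothesis, so
  $P_S\cdot f=Q_S\cdot f$.
  Such functions $f$ span $\Obs_\cO(E)$, hence $P$ and $Q$ agree at $S$.
\end{proof}

\subsection{Traces as a basis}

We return to the finite $\pi$I-calculus of~\cite{bef09}, in which every action
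binds a new name and there is no choice, conditional or prefix $\tau$.
Here an $\cO$-test is a term of that calculus extended only with instances and
operations.
Sum and scalar multiplication are defined in~\cite{bef09} by
$P\oplus Q=(\nu u)((u.P\mid u.Q)\mid\bar u.1)$ and $k\cdot P=k\mid P$.

\begin{corollary}
  Finite $\pi$I terms modulo $\simeq_\cO$ form a $\K$-module, and the
  isomorphism classes of traces are a basis of it if and only if $\cO$ is
  wild.
\end{corollary}
\begin{proof}
  We first check theorem~\ref{thm-main} for this calculus.
  Each visible event creates one name, which we identify with the event.
  Payloads and marks are then superfluous, a private subject is its own
  pointer, and our traces become those of \cite[section~5]{bef09}.
  The proof of proposition~\ref{prop-sound} is unchanged.

  In proposition~\ref{prop-define}, we first delete the plain nodes outside $E$
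  by lemma~\ref{lem-hiding}, so that $\tau$ is not needed.
  Signals carry no information and $\mathit{Check}$ is dropped.
  If the subject of $e$ is the event $j$, we put $R_e$ in the continuation of
  $\alpha_j$, which adds no constraint since $j\prec e$.
  We replace $\mathit{Refuse}$ by one term for each name $u$, namely the
  composition by $\parallel$ of the at most two summands with subject $u$.
  It is placed at top level if $u\in U$, and in the continuation of $\alpha_u$
  if $u\in E$.
  Any run that fires one of these prefixes has weight $0$, and the rest of the
  argument is the same.

  Both semantics map $\oplus$ to sum and $k\cdot P$ to a scalar multiple, and
  they have finite support on finite terms, so the quotient is a $\K$-module.
  In \cite[section~5.1]{bef09}, each trace $T$ is implemented by a term $\{T\}$
  that has a unique exhaustive pre-trace, which induces $T$.
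  In our terms, $\{T\}$ has a unique execution of non-zero weight, with weight
  $1$ and trace $T$, so $\sem{\{T\}}=T$.
  If $\cO$ is wild, $\sem\cdot$ is therefore an isomorphism onto the free
  module over classes of traces.
  If $\cO$ is tame, equation~\eqref{eq-split} on three events with distinct
  public subjects gives a linear relation between four distinct traces.
\end{proof}

\section{Classic synchronization primitives}
\label{sec-classic}

A \emph{mutex} is a semaphore of capacity one.
A \emph{register} over a finite set of values has these values as states.
It has a transition $\mathsf{write}_v$ from every state to $v$ and a loop
$\mathsf{read}_v$ on $v$.
As for semaphores, its tiles are all the pairs of paths that the definition of
objects allows.

\begin{proposition}
  The family of mutexes and registers is tame.
  Any family that contains a semaphore of capacity at least two is wild.
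\end{proposition}
\begin{proof}
  All these objects are deterministic, so they satisfy (D).
  A mutex has no tile.
  In a register, two consecutive operations commute exactly when they have the
  same value $v$ and either both are writes or the state before them is $v$.
  Suppose that ${\diamond_1}{\diamond_2}{\diamond_1}$ applies to a path.
  Its three operations then have the same value $v$, and each of them takes
  part in a tile at the source state.
  So either this state is $v$ or all three are writes.
  In both cases all exchanges are possible, hence (C1) holds.

  In a semaphore of capacity at least two,
  ${\diamond_1}{\diamond_2}{\diamond_1}$ applies to the path
  $\down\,\up\,\down$ from state $1$, but $\diamond_2$ does not.
  Similarly ${\diamond_2}{\diamond_1}{\diamond_2}$ applies to the path
  $\up\,\down\,\up$ from state $0$, but $\diamond_1$ does not.
  So both (C1) and (C2) fail.
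\end{proof}

The full cube property is not the right criterion.
A register with at least two values fails (C2) on the path
$\mathsf{write}_v\,\mathsf{read}_v\,\mathsf{write}_v$ from a state other
than~$v$, and yet it adds nothing to the power of tests.
The same holds for the object obtained by reversing its transitions, which
satisfies (C2) and fails (C1).
A test that may use both of them observes causality exactly.

We end with the processes of equation~\eqref{eq-example}, reading $a,b,c$ as
outputs of a fixed public name.
Their executions with fewer than three visible events give the same traces with
the same multiplicities.
The complete executions have orders $ab$ and $ab+ac+cb$ for $P_0$, and $ab+ac$
and $ab+cb$ for $Q_0$.
By~\eqref{eq-split} they have the same step semantics, so no tame family
separates them.

With semaphores of capacity two, the probe of proposition~\ref{prop-probe} uses
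two instances.
The first is brought to state $1$ and has $u'=v'=\down$ and $z=\up$.
The second is in state $0$ and has $u=v=\up$ and $x=\down$.
Every schedule restricts to $C_1$ and $C_2$, and in every schedule $z$ can be
moved to the front and $x$ to the end.
So this probe has a single run, which splits in two under the constraint $xz$.
Thus $m=\delta=1$ and $d=0$, and proposition~\ref{prop-product} becomes
\[
  \sharp\cG_A[r]=2^{|A\cap r|}.
\]
Take $A=\{(a,c),(c,b)\}$ and the shape with events $a,b,c$ and empty ready set.
The test of proposition~\ref{prop-define} has outcome $1+4=5$ with $P_0$ and
$2+2=4$ with $Q_0$.
In particular the two equivalences of theorem~\ref{thm-main} are distinct.

\end{document}
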